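\documentclass[pra,twocolumn,amsmath,amssymb,floatfix]{revtex4-1}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Teff}{T_{\rm eff}}

\begin{document}

\title{Quench of coupled Luttinger liquids beyond the quadratic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two one-dimensional Bose gases that are prepared with a tunnel
coupling and then decoupled, keeping the full cosine form of the tunneling in
the initial state. For every strength of the contact repulsion, the effective
temperature of the long wavelength modes is one quarter of the mean mass in the
spectral representation of the relative phase. It lies between $m/4$ and
$1.049\,m/4$, where $m$ is the exact gap. The decay rate of the interference
signal involves all the cumulants of the initial state. We enclose it between
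closed-form bounds, which agree within $1.2\%$ when the Luttinger parameter of
the relative mode is at least two, and we obtain its leading non-Gaussian
correction. For a thermal initial state we express the effective temperature
through the soliton susceptibility, with an explicit error bound. At high
temperature it is twice the value given by the quadratic theory.
\end{abstract}

\maketitle

\section{Introduction}

An isolated quantum system can relax to a state that looks thermal without being
so, and predicting the apparent temperature from the preparation is a basic
problem of non-equilibrium physics~\cite{PSSV}. Pairs of one-dimensional Bose
gases are well suited to this question. Interference gives access to their
relative phase, and has revealed prethermalization~\cite{Gring} and the
light-cone spreading of thermal-like correlations~\cite{Langen}. With a tunnel
coupling the relative phase realizes the Sine-Gordon model~\cite{GPD}. Its
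non-Gaussian correlations have been measured in equilibrium~\cite{Schw17} and
after the coupling is switched off~\cite{Schw21}.

Foini and Giamarchi~\cite{FG} analyzed this decoupling quench by replacing the
cosine with a mass term. They found that the stationary correlations are close to
thermal ones at $\Teff=m_0/4$, with $m_0$ the gap of the quadratic Hamiltonian,
and they asked how the initial temperature would affect this result. Thermal
initial states and unequal gases were later treated in the same
approximation~\cite{RFG}.

Less is known when the cosine is kept. The quench has been solved at the
Luther-Emery point~\cite{IC}, which lies outside the range reached by bosons with
contact repulsion. Conformal field theory gives the form of the correlations in
terms of parameters of the initial state that it leaves
undetermined~\cite{CC,Cardy,RCFG}. Related Sine-Gordon quenches have been studied
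with self-consistent~\cite{vNE} and truncated-space~\cite{KST} approximations.
The closest result to ours is due to Sotiriadis~\cite{Sot}, who showed that the
stationary state remembers all the initial cumulants. He wrote the decay rate of
the phase correlations as an infinite series of integrated connected functions,
whose values for the Sine-Gordon ground state were left open.

In this paper we determine these scales for the full model, with explicit error
bounds. We obtain three results. First, the temperature of the long wavelength
modes obeys the two-sided bound (\ref{Tbounds}), which fixes it within $5\%$ of a
quarter of the exact gap from free bosons up to the hard core limit. Second, the
decay rate of the phase correlations, that is the sum of the series of
Ref.~\cite{Sot}, obeys the bounds (\ref{Tthbounds}) and (\ref{strong}). They
yield the first non-Gaussian correction (\ref{ratio}). Third, for a thermal
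initial state the effective temperature is given by (\ref{Tthermal}), which
contains a soliton contribution absent from the quadratic theory.

The paper is organized as follows. Section~\ref{Sec_model} presents the model and
the exact results that we borrow. Section~\ref{Sec_state} characterizes the
initial state, and section~\ref{Sec_Teff} derives the effective temperature.
Section~\ref{Sec_phase} is devoted to the phase and section~\ref{Sec_density} to
the density and the current. The results and their limits are discussed in
section~\ref{Sec_disc} and summarized in section~\ref{Sec_concl}.

\section{Interacting condensates: Sine-Gordon description}\label{Sec_model}

For identical gases the symmetric mode decouples. Before the quench the relative
phase $\theta$ and its conjugate density $n$, with
$[n(x),\theta(x')]=i\delta(x-x')$, are governed by~\cite{GPD,FG}
\beq\label{H}
H=\int\dd x\,\Big[\frac{K}{2\pi}(\nabla\theta)^2+\frac{\pi}{2K}n^2
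-g\cos\theta-\varepsilon(g)\Big] .
\eeq
We set $\hbar$ and the sound velocity to one. Here $g=t_\perp/\pi$ measures the
tunneling, and the vacuum energy density $\varepsilon(g)$ is subtracted so that
$H\geq0$. The parameter $K$ is half the Luttinger parameter of one gas. Contact
repulsion corresponds to $K\geq1/2$, with equality for hard core bosons, and we
consider this whole range. It is convenient to define
\beq
\xi=\frac{1}{8K-1}\leq\frac13\ ,\qquad r=\frac{\pi\xi}{\sin\pi\xi}\ .
\eeq
At $t=0$ the coupling $g$ is set to zero. Except in section~\ref{Sec_thermal},
the initial state is the ground state $|0\rangle$ with $\langle\theta\rangle=0$.

We use three published results on (\ref{H}).

(i) The spectrum consists of a soliton and an antisoliton of mass $M$, and of
breathers of masses $m_j=2M\sin(j\pi\xi/2)$ with $1\leq j<1/\xi$~\cite{ZZ}. The
$j$-th breather has parity $(-1)^j$ under $\theta\to-\theta$. The gap is
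$m\equiv m_1$.

(ii) The vacuum energy density and the soliton mass are given by~\cite{DdV,Zam}
\beq\label{evac}
\varepsilon(g)=-\frac{M^2}{4}\tan\frac{\pi\xi}{2}\ \propto\ -g^{1+\xi}\ ,
\eeq
\beq\label{mass}
t_\perp a_0^{\frac{1}{4K}}=\frac{2\,\Gamma(\frac{1}{8K})}{\Gamma(1-\frac{1}{8K})}
\left[\frac{\sqrt\pi\,M\,\Gamma(\frac{1+\xi}{2})}{2\,\Gamma(\frac\xi2)}
\right]^{2-\frac{1}{4K}} .
\eeq
The length $a_0$ is defined by the correlation
$\langle e^{i\theta(x)}e^{-i\theta(0)}\rangle=(a_0/|x|)^{1/2K}$ in the ground
state of the uncoupled gases.

(iii) The weight of the lightest breather in the propagator of the canonically
normalized field $\sqrt{K/\pi}\,\theta$ is~\cite{KW,BK}
\beq\label{Z}
Z=(1+\xi)\,\frac{\pi\xi/2}{\sin(\pi\xi/2)}\,
\exp\Big[-\frac1\pi\int_0^{\pi\xi}\frac{z\,\dd z}{\sin z}\Big] .
\eeq

We work in the scaling limit $ma_0\ll1$. Path integrals are understood on a
finite lattice, the infinite volume and scaling limits being taken afterwards.
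The cosine is never truncated.

\section{Initial state}\label{Sec_state}

\subsection{Spectral representation}

The state $|0\rangle$ is the vacuum of a relativistic theory. The two-point
function of $\theta$, evolved with $H$, is therefore a superposition of free
propagators of mass $\mu$ with a positive K\"all\'en-Lehmann measure
$\dd\sigma(\mu)$. Let $\omega=\sqrt{p^2+\mu^2}$. Since $\dot\theta=-\pi n/K$, the
equal time correlations of the Fourier modes are
\beq\label{KL}
\langle|\theta_p|^2\rangle=\frac{\pi}{2K}\int\frac{\dd\sigma}{\omega}\ ,\qquad
\langle|n_p|^2\rangle=\frac{K}{2\pi}\int\dd\sigma\,\omega\ ,
\eeq
and the symmetrized correlation of $\theta$ with $n$ vanishes. The squeezed state
of Ref.~\cite{FG} corresponds to a measure concentrated at $m_0=\sqrt{t_\perp/K}$.

The field $\theta$ creates only neutral states that are odd under
$\theta\to-\theta$. Apart from the lightest breather, such a state contains one
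of the following: a soliton-antisoliton pair, a breather with $j\geq3$, the first
and second breathers together, or three of the first. By (i) its mass is at least
\beq\label{m3}
2M\sin\frac{3\pi\xi}{2}=m\,(1+2\cos\pi\xi)\ .
\eeq
Thus $\sigma$ has an atom of weight $Z$ at $\mu=m$, and the rest of it lies at or
above (\ref{m3}).

\subsection{Sum rules}

The equation of motion under $H$ is
\beq\label{eom}
\ddot\theta-\nabla^2\theta=-\frac{\pi g}{K}\sin\theta\ ,
\eeq
and the commutator of the field is
$\langle[\theta_p(t),\theta_{-p}(0)]\rangle
=-i(\pi/K)\int\dd\sigma\,\sin(\omega t)/\omega$.
Its first derivative at $t=0$ is fixed by the canonical commutation relation. Its
third derivative equals $-\langle[\ddot\theta_p,\dot\theta_{-p}]\rangle$ and is
evaluated with (\ref{eom}). This gives
\beq\label{sum}
\int\dd\sigma=1\ ,\qquad
m_*^2\equiv\int\dd\sigma\,\mu^2=\frac{\pi g}{K}\langle\cos\theta\rangle\ .
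\eeq
The Hellmann-Feynman theorem and (\ref{evac}) imply
\beq\label{HF}
g\langle\cos\theta\rangle=(1+\xi)|\varepsilon|=\frac{K}{\pi}m_*^2\ ,
\qquad m_*^2=r\,m^2\ .
\eeq
The last relation is the one found by Babujian and Karowski between the
coefficient of the quantum field equation and the physical mass~\cite{BK}.

\section{Effective temperature}\label{Sec_Teff}

After the quench the energy of each sound mode is conserved. The temperature
$T_p$ of the mode $p$ is defined by
\beq\label{Tp}
\frac{|p|}{2}\coth\frac{|p|}{2T_p}=\frac{\pi}{2K}\langle|n_p|^2\rangle
+\frac{Kp^2}{2\pi}\langle|\theta_p|^2\rangle\ ,
\eeq
and, as in Ref.~\cite{FG}, the effective temperature is $\Teff=\lim_{p\to0}T_p$.

\subsection{Quench from the ground state}

Inserting (\ref{KL}) in (\ref{Tp}) we find
\beq
\coth\frac{|p|}{2T_p}=\frac12\int\dd\sigma\,
\Big(\frac{\omega}{|p|}+\frac{|p|}{\omega}\Big) .
\eeq
The exact occupations are therefore the average over $\sigma$ of those of a
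Gaussian mass quench~\cite{SCC,FG}. In particular
\beq\label{Teff}
\Teff=\frac{\bar\mu}{4}\ ,\qquad \bar\mu=\int\dd\sigma\,\mu\ .
\eeq

The atom at $m$ contributes $Zm$ to $\bar\mu$. The remainder of $\sigma$ has
total weight $1-Z$ and second moment $(r-Z)m^2$. We bound its first moment from
below with (\ref{m3}) and from above with the Cauchy-Schwarz inequality:
\begin{multline}\label{Tbounds}
1+2(1-Z)\cos\pi\xi\ \leq\ \frac{4\Teff}{m}\\
\leq\ Z+\sqrt{(1-Z)(r-Z)}\ .
\end{multline}

The upper bound increases with $r$ and with $1-Z$, and both grow with $\xi$. For
$Z$ this follows from
\beq
\frac{\dd\ln Z}{\dd\xi}=\frac{1}{1+\xi}-r
+\Big(\frac1\xi-\frac\pi2\cot\frac{\pi\xi}{2}\Big)<0\ ,
\eeq
where we used $1/(1+\xi)\leq1-\xi+\xi^2$, $r\geq1+\pi^2\xi^2/6$, and the fact
that the last bracket is smaller than $0.84\,\xi$ for $\xi\leq1/3$. At $\xi=1/3$
one has $Z=0.97869$ and $r=1.20920$. Hence
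\beq\label{five}
\frac m4<\Teff<1.049\,\frac m4\qquad\text{for all }K\geq\frac12\ .
\eeq
At large $K$ both bounds in (\ref{Tbounds}) are $1+O(K^{-2})$.

\subsection{Quench from a thermal state}\label{Sec_thermal}

We now start from the Gibbs state of $H$ at temperature $T$. The second term of
(\ref{Tp}) measures the fluctuations of $\nabla\theta$, which is the density of
the conserved topological charge $Q=\int\dd x\,\nabla\theta/2\pi$. For $p\to0$ it
tends to $T\chi/2$, where
\beq
\chi=4\pi K\lim_{L\to\infty}\frac{\langle Q^2\rangle_T}{LT}
\eeq
is the soliton susceptibility, normalized to one for a Luttinger liquid. This
equilibrium quantity is available from the thermodynamic Bethe
ansatz~\cite{DV,NKT}.

For the first term we follow the moment method of Falk and Bruch~\cite{FB}. The
fluctuation-dissipation theorem gives
\beq
\frac{\pi}{K}\langle|n_p|^2\rangle_T=\int\dd\nu_p(\Omega)\,
\frac\Omega2\coth\frac{\Omega}{2T}\ ,
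\eeq
with a positive measure $\nu_p$ on $\Omega\geq0$. Its total weight is $\pi/K$
times the static susceptibility of $n_p$. A source coupled to $n$ is removed by a
unitary shift of $n$, so this susceptibility is $K/\pi$ and the weight is one.
The second moment is a double commutator:
\beq
\int\dd\nu_p\,\Omega^2=\frac\pi K\langle[[n_p,H],n_{-p}]\rangle_T=p^2+m_T^2\ ,
\eeq
where $m_T^2=(\pi g/K)\langle\cos\theta\rangle_T$. The function
\beq
\frac\Omega2\coth\frac{\Omega}{2T}=T+2T\sum_{k\geq1}
\frac{\Omega^2}{\Omega^2+(2\pi kT)^2}
\eeq
is concave in $\Omega^2$ and lies between $T$ and $T+\Omega^2/12T$. Jensen's
inequality then yields
\beq\label{Tth1}
\frac T2\ \leq\ \Teff-\frac{T\chi}{2}\ \leq\
\frac{m_T}{4}\coth\frac{m_T}{2T}\ .
\eeq

Moreover $m_T\leq m_*$. Let $U$ and $P$ be the energy density and the pressure,
measured from the vacuum. Since $P$ is homogeneous of degree two in $T$ and $M$,
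and $M\propto g^{(1+\xi)/2}$,
\beq
U-P=-M\partial_MP=\frac{2g}{1+\xi}
\big(\langle\cos\theta\rangle_0-\langle\cos\theta\rangle_T\big) .
\eeq
In the Gibbs state boosted to a velocity $0<w<1$, the energy density minus the
momentum density is $(U-wP)/(1+w)$. This is non-negative by the relativistic
spectrum condition, and $w\to1$ gives $U\geq P$. We conclude that, for all $T>0$
and $K\geq1/2$,
\beq\label{Tthermal}
0\ \leq\ \Teff-\frac T2\,\big[1+\chi(T)\big]\ \leq\ \frac{r\,m^2}{24\,T}\ .
\eeq

\section{Dynamics of the phase}\label{Sec_phase}

We return to the ground state and consider the interference signal
\beq
C_\theta(x,t)=\big\langle e^{i[\theta(x,t)-\theta(0,t)]}\big\rangle\ .
\eeq
In observables the fields are averaged over a box of width $d$, which represents
the imaging resolution. Since the initial state is not Gaussian, $C_\theta$ is
not determined by $\sigma$.

\subsection{Mapping to a defect}

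The evolution after the quench is given by d'Alembert's formula,
\beq\label{dAl}
\theta(x,t)=\frac{\theta(x-t)+\theta(x+t)}{2}
-\lambda_0\int_{x-t}^{x+t}\dd x'\,n(x')\ ,
\eeq
with $\lambda_0=\pi/2K$. The difference $\theta(x,t)-\theta(0,t)$ is the sum of
the two operators
\beq
X_\pm=\frac{\theta(x)-\theta(0)}{2}\pm\lambda_0\int_0^x\dd x'\,n(x')\ ,
\eeq
translated by $\mp t$. By time reversal and the symmetry $\theta\to-\theta$, the
averages $\langle e^{iX_\pm}\rangle$ are equal to the same real function $G(x)$.
Clustering in the gapped initial state gives $C_\theta(x,\infty)=G(x)^2$.

Write the ground state as a path integral on the plane $(x,y)$, with $y$ the
imaginary time. The operator $\exp(i\lambda\int_0^x n)$ shifts $\theta$, and so
imposes a jump $\lambda$ across a segment of the line $y=0$. Exchanging the roles
of $x$ and $y$, the segment becomes the world line of a static defect. Its
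Hamiltonian $H_\lambda$ is (\ref{H}), written on the $y$ axis, with
\beq
\nabla\theta\ \to\ \nabla\theta-\lambda\,\delta(y)\ ,\qquad\theta(\pm\infty)=0\ .
\eeq
We call $E(\lambda)$ the bottom of its spectrum. The end of the segment creates a
state with a positive wave function, so $E(\lambda)$ is also the decay rate of
$\langle\exp(i\lambda\int_0^xn)\rangle$. In particular $E(\lambda)\geq0$.

In $G$ the two ends carry in addition the conjugate factors $e^{\mp i\theta/2}$.
For $x\geq d$ we therefore have
\beq\label{G}
G(x)=\langle b|e^{-(x-d)H_{\lambda_0}}|b\rangle\ ,\qquad
\langle b|b\rangle=G(d)\leq1\ ,
\eeq
where $|b\rangle$ is the state produced by one end. By (\ref{dAl}) the one-point
function is the same matrix element, with $x\to2t$ and the wave function of one
end conjugated. Consequently
\beq\label{decay}
C_\theta(x,\infty)\sim e^{-2E(\lambda_0)x}\ ,\qquad
\langle e^{i\theta(0,t)}\rangle\sim e^{-2E(\lambda_0)t}\ ,
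\eeq
provided that $|b\rangle$ overlaps with the ground state of the defect. We come
back to this condition in section~\ref{Sec_ampl}.

The series of Ref.~\cite{Sot} is the Taylor expansion of $2E(\lambda)$ at
$\lambda=\lambda_0$. By (\ref{KL}), the Gaussian term of $E$ is
\beq\label{EG}
E_G(\lambda)=\frac{K\bar\mu}{4\pi}\,\lambda^2\ .
\eeq
In equilibrium at temperature $T$ one has $C_\theta\sim e^{-\pi Tx/2K}$. The
temperature read from the interference signal is thus
\beq\label{Tthdef}
T_\theta=\frac{4K}{\pi}\,E(\lambda_0)\ ,
\eeq
and it would reduce to $\Teff$ if $E$ were equal to $E_G$.

\subsection{Upper bound}

We remove the jump by the shift $\theta\to\theta+f$, where
\beq
f(y)=4\,{\rm sgn}(y)\arctan\Big(e^{-m_*|y|}\tan\frac\lambda8\Big)
\eeq
is made of two soliton tails of mass parameter $m_*$. We denote by $f'$ the
regular part of its derivative, which is continuous. It satisfies
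$f'^2=2m_*^2(1-\cos f)$ and $f''=m_*^2\sin f$. Then $H_\lambda$ is unitarily
equivalent to $H+V$, with
\beq
V=\int\!\dd y\,\Big\{\frac K\pi\Big[f'\nabla\theta+\frac{f'^2}{2}\Big]
+g\big[\cos\theta-\cos(\theta+f)\big]\Big\} .
\eeq
Using (\ref{HF}), its average in the exact vacuum is
\begin{align}
v&=\int\dd y\,\Big[\frac{K}{2\pi}f'^2+(1+\xi)|\varepsilon|(1-\cos f)\Big]
\nonumber\\
&=\frac{2Km_*^2}{\pi}\int\dd y\,(1-\cos f)
=\frac{8Km_*}{\pi}\Big(1-\cos\frac\lambda4\Big) .\label{v}
\end{align}
The variational principle gives $E(\lambda)\leq v$.

\subsection{Lower bound}

Let $W=V-v$. We first show that the second order shift
$\delta=\langle0|WH^{-1}W|0\rangle$ is small compared with $v$. We then control
all the higher orders at once by an operator inequality.

After an integration by parts, $W$ is the sum of a part odd and a part even under
$\theta\to-\theta$:
\begin{align}
W_o&=\int\dd y\,\sin f\,\Big(g\sin\theta-\frac K\pi m_*^2\,\theta\Big) ,\\
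W_e&=g\int\dd y\,(1-\cos f)\big(\cos\theta-\langle\cos\theta\rangle\big) .
\end{align}
They contribute separately, $\delta=\delta_o+\delta_e$. By (\ref{eom}), between
the vacuum and a state of mass $\mu$ the operator $g\sin\theta$ acts as
$K\mu^2\theta/\pi$. If $S(p)$ is the Fourier transform of $\sin f$,
\beq\label{do}
\delta_o=\frac{K}{2\pi}\int\dd\sigma\,(\mu^2-m_*^2)^2
\int\frac{\dd p}{2\pi}\,\frac{|S(p)|^2}{p^2+\mu^2}\ .
\eeq
We drop $p^2$ in the denominator and use (\ref{sum}) together with $\mu\geq m$.
This gives
\beq\label{dob}
\delta_o\leq\frac{Km_*^2}{2\pi}(r-1)\int\dd y\,\sin^2\!f\leq\frac{r-1}{2}\,v\ ,
\eeq
where the last step uses $\sin^2f\leq2(1-\cos f)$.

The static response of the scalar $\cos\theta$ is also a positive superposition
of terms $1/(p^2+\mu^2)$. It is largest at $p=0$, where it is fixed by
$-g^2\varepsilon''(g)/2=\xi Km_*^2/2\pi$. Therefore
\beq\label{deb}
\delta_e\leq\frac{\xi Km_*^2}{2\pi}\int\dd y\,(1-\cos f)^2
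\leq\frac\xi2\Big(1-\cos\frac\lambda4\Big)v\ .
\eeq
Here we changed variable to $z=\cos(f/2)$, which shows that the integral equals
$(8/m_*)\int_{\cos(\lambda/4)}^1\dd z\,(1-z^2)$, and used $1-z^2\leq2(1-z)$.
Altogether
\beq\label{eta}
\delta\leq\eta\,v\ ,\qquad
\eta=\frac12\Big[r-1+\xi\Big(1-\cos\frac\lambda4\Big)\Big] .
\eeq

We turn to the operator inequality. Let $H[a,B]$ be the Hamiltonian (\ref{H})
with $\nabla\theta\to\nabla\theta+a(y)$ and
$\cos\theta\to{\rm Re}\,[B(y)e^{i\theta}]$, the constant $\varepsilon(g)$ being
unchanged. We claim that
\beq\label{chess}
H[a,B]\ \geq\ \int\dd y\,\big[\varepsilon(g|B(y)|)-\varepsilon(g)\big] .
\eeq
To prove it, expand the partition function of $H[a,B]$ in powers of $g$. Each
term is a Gaussian integral of a product of vertex operators. Shifting $\theta$
to the minimum of the Gaussian action turns $a$ into phases, times a factor not
larger than one. Each term is then bounded in modulus by the positive term
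obtained for $a=0$ and $B\to|B|$.

Next write the latter partition function as a trace over $N$ slices in the $y$
direction. With ${\cal T}(g)$ the positive transfer matrix of the uniform model,
H\"older's inequality gives
\beq
{\rm Tr}\prod_{j=1}^N{\cal T}(g|B_j|)\leq
\prod_{j=1}^N\big[{\rm Tr}\,{\cal T}(g|B_j|)^N\big]^{1/N} .
\eeq
Each trace on the right is the partition function of a uniform model. Taking
logarithms and the infinite volume limit yields (\ref{chess}). This second step
is the argument of Guerra, Rosen and Simon for polynomial
interactions~\cite{GRS}.

Now for any real $s$, completing the square,
\beq
H+sV=H[sf',B]-s(s-1)\frac{K}{2\pi}\int\dd y\,f'^2\ ,
\eeq
with $B=1-s+se^{if}$, so that $|B|^2=1+2s(s-1)(1-\cos f)$. Since $\xi<1$,
concavity gives $|B|^{1+\xi}-1\leq(1+\xi)(|B|^2-1)/2$. Combining (\ref{evac}),
(\ref{chess}) and the first line of (\ref{v}) we get $H+sV\geq-s(s-1)v$, that is
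\beq\label{form}
H+sW+s^2v\ \geq\ 0\qquad\text{for all real }s\ .
\eeq
It follows that $\langle W\rangle^2\leq4v\langle H\rangle$ in every normalized
state. A vector $\Phi$ orthogonal to the vacuum, with
$h=\langle\Phi|H|\Phi\rangle$, has $\|\Phi\|^2\leq h/m$. Hence
\beq\label{gamma}
|\langle\Phi|W|\Phi\rangle|\leq\gamma\,h\ ,\qquad\gamma=2\sqrt{v/m}\ .
\eeq

Assume $\gamma<1$ and take any normalized state $c|0\rangle+\Phi$. The
Cauchy-Schwarz inequality gives $|\langle0|W|\Phi\rangle|\leq\sqrt{\delta h}$, so
\beq\label{low}
\langle H+V\rangle\geq v+(1-\gamma)h-2\sqrt{\delta h}\geq v-\frac{\delta}{1-\gamma}\ .
\eeq
Setting $\lambda=\lambda_0$ and using (\ref{eta}) we arrive at
\beq\label{Tthbounds}
R\,\Big(1-\frac{\eta}{1-\gamma}\Big)\ \leq\ \frac{4T_\theta}{m}\ \leq\ R\ ,
\eeq
where all the quantities are elementary functions of $K$:
\begin{gather}
R=\sqrt r\,\left[\frac{\sin(\pi/16K)}{\pi/16K}\right]^2 ,\qquad
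\gamma=\sqrt{\frac{\pi R}{4K}}\ ,\nonumber\\
\eta=\frac12\Big[r-1+\xi\Big(1-\cos\frac{\pi}{8K}\Big)\Big] .
\end{gather}
The upper bound holds for all $K\geq1/2$. The lower bound requires $\gamma<1$,
which is the case for $K\geq1$. Both $\gamma$ and $\eta$ decrease with $K$, and
$\eta/(1-\gamma)<0.012$ for $K\geq2$.

\subsection{Weak interactions}

At large $K$ the same estimates resolve the difference between $T_\theta$ and
$\Teff$. The trial state $|0\rangle-H^{-1}W|0\rangle$ has squared norm at most
$1+\delta/m$. With (\ref{gamma}) it gives
\beq
E\leq v-\frac{(1-\gamma)\,\delta}{1+\delta/m}\ .
\eeq
At $\lambda=\lambda_0$ we have $\gamma=O(K^{-1/2})$ and $\delta/v=O(K^{-2})$.
Together with (\ref{low}) this shows that $E=v-\delta+O(K^{-5/2})\,v$.

By (\ref{deb}), $\delta_e=O(K^{-3})\,v$. In (\ref{do}) we may replace $\sin f$ by
$(\lambda/2)\,{\rm sgn}(y)e^{-m_*|y|}$. The two functions differ by a relative
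amount $O(\lambda^2)$, so the first inequality in (\ref{dob}), which holds for
any profile, bounds the error by $O(K^{-4})\,v$. Then
$|S(p)|^2=\lambda^2p^2/(p^2+m_*^2)^2$, and
\beq
\int\frac{\dd p}{2\pi}\,\frac{p^2}{(p^2+m_*^2)^2(p^2+\mu^2)}
=\frac{1}{4m_*(\mu+m_*)^2}\ .
\eeq
To this accuracy the sum rules (\ref{sum}) give
\beq
\delta_o=\frac{K\lambda^2}{8\pi m_*}\int\dd\sigma\,(\mu-m_*)^2
=\frac{K\lambda^2}{4\pi}\,(m_*-\bar\mu)\ .
\eeq
Finally $v=(K\lambda^2m_*/4\pi)[1-\lambda^2/192+O(\lambda^4)]$. The terms
$K\lambda^2m_*/4\pi$ cancel in $v-\delta$, and we obtain
\beq\label{ratio}
\frac{T_\theta}{\Teff}=1-\frac{\pi^2}{768\,K^2}+O(K^{-5/2})\ .
\eeq

\subsection{Strong interactions}

Close to the hard core limit $\gamma$ exceeds one and a different argument is
needed. We use the duplication of variables of Ginibre~\cite{Gin}. It leads to
the analogue of an inequality proved by Regev and Stephens-Davidowitz for
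Gaussian sums over lattices~\cite{RSD}.

Let ${\cal Z}(\lambda)$ be the lattice partition function with a jump $\lambda$
across a fixed segment and $\theta=0$ on the boundary. In the product
${\cal Z}(\alpha+\beta){\cal Z}(\alpha-\beta)$ write the two fields as
$\phi_1\pm\phi_2$. The gradient terms separate into two identical Gaussian
weights, one for $\phi_1$ with jump $\alpha$ and one for $\phi_2$ with jump
$\beta$. The cosines add up to $2g\cos\phi_1\cos\phi_2$ on each site. Expanding
the exponential of this term gives
\beq
{\cal Z}(\alpha+\beta)\,{\cal Z}(\alpha-\beta)=\sum_Ic_I\,u_I(\alpha)\,u_I(\beta)\ ,
\eeq
where $c_I>0$ and $u_I$ is the real Gaussian integral of a product of cosines.
By the Cauchy-Schwarz inequality the square of the left side is at most
${\cal Z}(2\alpha){\cal Z}(2\beta){\cal Z}(0)^2$. Renaming the variables,
\beq\label{par}
E(\lambda+\lambda')+E(\lambda-\lambda')\leq2E(\lambda)+2E(\lambda')\ .
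\eeq

Induction on the integer $j$ gives $E(j\lambda)\leq j^2E(\lambda)$. The same
holds for $-\ln[{\cal Z}(\lambda)/{\cal Z}(0)]$ at any finite length of the
segment. Applying it to $\lambda/j$ with $j\to\infty$, and then taking the length
to infinity, we get $E\leq E_G$. Therefore
\beq\label{order}
T_\theta\leq\Teff\qquad\text{for all }K\geq1/2\ .
\eeq

Write $E_G=\kappa\lambda^2$. Inserting $E(\lambda')\leq\kappa\lambda'^2$ in
(\ref{par}) shows that $E-\kappa\lambda^2$ is concave. For each $\lambda$ there
is thus a slope $q$ such that
$E(\lambda+\lambda')\leq E(\lambda)+q\lambda'+\kappa\lambda'^2$ for all
$\lambda'$. Since $E\geq0$ we must have $q^2\leq4\kappa E(\lambda)$, and so
\beq\label{lip}
\sqrt{E(\lambda+\lambda')}\leq\sqrt{E(\lambda)}+\sqrt\kappa\,|\lambda'|\ .
\eeq

A jump of $2\pi$ is invisible to the cosine and only creates a unit of
topological charge~\cite{Man}, so that $E(2\pi)=M$. We apply (\ref{lip}) between
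$j\lambda_0$ and $2\pi=4K\lambda_0$. For every positive integer $j$ this gives
\beq\label{strong}
\sqrt{T_\theta}\ \geq\ \frac1j\Big[\sqrt{4KM/\pi}-|4K-j|\sqrt{\Teff}\Big] .
\eeq
With $j$ the integer part of $4K$, the right side is positive for all $K\geq1/2$,
because $4KM/\pi\geq2m/\pi>\Teff$. When $4K$ is an integer the bound reads
$T_\theta\geq M/4\pi K$.

\subsection{Amplitude}\label{Sec_ampl}

It remains to examine the overlap required in (\ref{decay}). Suppose $\gamma<1$.
By (\ref{form}), normalized states orthogonal to $|0\rangle$ have
$\langle H+V\rangle\geq E'\equiv(\sqrt m-\sqrt v)^2$, and $E'>v$. The min-max
principle then shows that $E(\lambda_0)$ is a simple isolated eigenvalue, with
the rest of the spectrum at or above $E'$. If ${\cal A}$ is the squared overlap
of its eigenvector with $|b\rangle$, (\ref{G}) implies
$G(x)\leq{\cal A}+e^{-E'(x-d)}$.

On the other hand $G\geq1-\langle X_+^2\rangle/2$. With $w_p$ the Fourier
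transform of the box, (\ref{KL}) gives
\beq
\langle X_+^2\rangle=\int\frac{\dd\sigma}{4K}\int_0^\infty\!\dd p\,
|w_p|^2(1-\cos px)\Big(\frac1\omega+\frac{\omega}{p^2}\Big) .
\eeq
The last bracket is at most $2/p+\mu/p^2$. For $x\geq d$ one also has
$\int_0^\infty\dd p\,|w_p|^2(1-\cos px)/p\leq\ln(x/d)+3/2$. Hence
\beq
{\cal A}\geq1-\frac{\pi\bar\mu x}{16K}-\frac{\ln(x/d)+3/2}{4K}-e^{-E'(x-d)}\ .
\eeq
For $d=1/m$, $x=4/m$ and $K=2$, the three subtracted terms are smaller than
$0.3933$, $0.3608$ and $0.2432$, and their bounds decrease with $K$. At this
resolution ${\cal A}>0$ for all $K\geq2$. For any other fixed $md$ the same
inequality gives ${\cal A}>0$ once $K$ is large enough.

In the remaining cases we know of no reason for the overlap to vanish, but we
have not excluded it. The bounds on $E(\lambda_0)$ do not depend on this point,
and a vanishing overlap could only make the decay faster than (\ref{decay}).

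\section{Dynamics of the density and current}\label{Sec_density}

The density and the current $j=-\nabla\theta/\pi$ evolve linearly. Their
two-point functions therefore follow from (\ref{KL}) at all distances and times:
\begin{align}
C_n(x,t)&=\frac{K}{4\pi^2}\int\dd\sigma\int\dd p\,|w_p|^2e^{ipx}\nonumber\\
&\qquad\times\Big[\omega\cos^2pt+\frac{p^2}{\omega}\sin^2pt\Big] ,\\
C_j(x,t)&=\frac{1}{4\pi^2K}\int\dd\sigma\int\dd p\,|w_p|^2e^{ipx}\nonumber\\
&\qquad\times\Big[\omega\sin^2pt+\frac{p^2}{\omega}\cos^2pt\Big] .
\end{align}
These are the expressions of Ref.~\cite{FG} averaged over the mass, and a
fraction $Z>0.978$ of the weight sits at $\mu=m$. In the stationary state the
structure factors tend, for $p\to0$, to $K\Teff/\pi$ and $\Teff/\pi K$. Density
and current fluctuations thus measure $\Teff$, while the interference signal
measures $T_\theta$.

\section{Discussions}\label{Sec_disc}

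\begin{table}[b]
\caption{Values of the closed-form bounds, rounded outwards. The interval for
$\Teff$ is (\ref{Tbounds}). The interval for $T_\theta$ is (\ref{Tthbounds}),
except for the lower end at $K=1/2$, which is (\ref{strong}).}\label{Tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
$K$ & $4\Teff/m$ & $4T_\theta/m$\\ \hline
$1/2$ & $[1.021,\ 1.049]$ & $[0.636,\ 1.045]$\\
$1$ & $[1.0045,\ 1.0072]$ & $[0.801,\ 1.0041]$\\
$2$ & $[1.0009,\ 1.0015]$ & $[0.9888,\ 1.0005]$\\
$5$ & $[1.00012,\ 1.00021]$ & $[0.9990,\ 1.00003]$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{Tab} collects the bounds for a few couplings. The rule $\Teff=m_0/4$
of Ref.~\cite{FG} survives up to the hard core limit, provided that $m_0$ is
replaced by the exact gap. This replacement changes the dependence on the
tunneling. From (\ref{mass}) and (\ref{Teff}),
\beq
\Teff\propto t_\perp^{\,4K/(8K-1)}\ ,
\eeq
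so the exponent goes from $1/2$ for weak interactions to $2/3$ for hard core
bosons. The same holds for $T_\theta$. In the conformal
description~\cite{CC,RCFG}, where $\Teff=1/4\tau_0$, the extrapolation length
that reproduces the long wavelength modes is $\tau_0=1/\bar\mu$.

That the stationary state is not Gaussian was established in Ref.~\cite{Sot}.
Our bounds give the sign and the size of the effect. The temperature $T_\theta$
never exceeds $\Teff$, the two intervals in Table~\ref{Tab} are disjoint for
$K=1,2,5$, and (\ref{ratio}) gives the difference at large $K$. The smallness of
this difference explains why a single temperature is a good description of the
quench from the ground state.

The initial temperature has a much larger effect. For $T\geq3m_*$,
Eq.~(\ref{Tthermal}) gives $\Teff=T(1+\chi)/2$ to better than one percent. For
$T\ll M$ solitons are exponentially rare and $\chi$ is negligible. In the window
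$m\ll T\ll M$, which is wide at large $K$, one then has $\Teff\simeq T/2$ as in
the quadratic theory~\cite{RFG}. For $T\gg M$ the cosine is a weak perturbation,
$\chi\to1$, and $\Teff\simeq T$. The quadratic theory misses this factor of two
because a massive Gaussian field has $\chi=0$ at every temperature. A measurement
of $\Teff$ after decoupling therefore gives access to the soliton susceptibility
of the initial state.

Let us also state the limits of the results. We have no closed form for
$E(\lambda)$, and for $K\leq1$ the interval for $T_\theta$ remains wide. The
overlap condition in (\ref{decay}) is proved only in the range given in
section~\ref{Sec_ampl}. At finite temperature we have treated $\Teff$ but not
$T_\theta$, and the lower bound in (\ref{Tth1}) is weak for $T\ll m$. Finally,
the evolution is that of the Luttinger liquid, so the stationary state describes
a real gas only at times shorter than those set by the interactions among
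phonons.

\section{Conclusions}\label{Sec_concl}

We have treated the decoupling of two Luttinger liquids starting from the full
Sine-Gordon state. The effective temperature of the long wavelength modes is
$\bar\mu/4$, and two sum rules together with the exact spectrum and breather
weight confine it to a narrow interval for every repulsion. The decay rate of the
phase correlations is twice the energy of a defect. An operator inequality based
on the exact vacuum energy bounds it with a relative error $O(K^{-2})$ and yields
its first non-Gaussian correction. With a thermal initial state, solitons raise
the effective temperature from $T/2$ to $T$.

Two extensions seem natural. Adding the known form factors of heavier states to
$\sigma$ would narrow (\ref{Tbounds}) further. Placing the defect on a ring of
circumference $1/T$ would give access to $T_\theta$ for thermal initial states,
which is the regime of the atom-chip experiments~\cite{Schw21}.

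\end{document}
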